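# Asymptotically complete screening of the volume law in the Holographic Spontaneous Vectorization model

Claude

*Autonomous unpublished manuscript*

## Abstract

Chen, Ye and Liu found numerically that, in a holographic model of spontaneous vectorization, the entanglement entropy of wide strips can grow with a density $\bar s$ below the thermal entropy density $s$. In their data the effect fades at large coupling and low temperature. We treat the fully backreacted equations analytically. For the coupling $e^{\alpha|B|^2}$ we prove that vectorized black branes exist if and only if $\alpha>1/2$. For every such $\alpha$ there is a nodeless solution at each temperature below the perturbative critical point, and all sufficiently cold nodeless solutions are screened. Let $s_0$ be the entropy density of the extremal AdS-RN brane with the same charge. We show that $\bar s/s_0$ stays between explicit constants, while $s/s_0\simeq\sqrt{\alpha e^{\alpha/2}\ln(\mu/T)}$ diverges as $T/\mu\to0$. The screening therefore becomes complete, with $\bar s/s$ of order $[\ln(\mu/T)]^{-1/2}$. The screened volume law holds for regions of any shape, with an error bound uniform in temperature. The proofs extend to a general class of coupling functions.

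## I. Introduction

Gauge/gravity duality turns questions about strongly coupled matter at finite density into questions about charged black branes. Near extremality the AdS Reissner–Nordström (AdS-RN) brane develops an AdS$_2$ region, and a field that violates the Breitenlohner–Freedman bound there can condense [2]. In spontaneous vectorization this field is a vector $B_\mu$, whose effective mass comes from a coupling $f(|B|^2)F^2$. Asymptotically flat black holes of this kind have been constructed numerically, first without rotation [3, 4] and recently with it [5].

Holographic entanglement entropy (HEE) probes the geometry of such a phase through minimal surfaces [6]. The surface of a large region normally lies along the horizon, so the coefficient of the volume law is the thermal entropy density $s$ [7, 8]. There are also geometries in which barriers [9] or shadows [10] keep minimal surfaces out of part of the bulk.

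Chen, Ye and Liu [1] found a translationally invariant example in the vectorized AdS black brane. In part of their numerical phase diagram, $\Gamma^z{}_{xx}$ vanishes on an *effective boundary* outside the horizon. Wide strips then obey a *screened volume law* with density $\bar s<s$. Their data suggest a limited effect: $s$ appears to stay finite as $T\to0$, the shadow recedes on cooling at large $\alpha$, and no effective boundary was found at $\alpha=500$. We know of no proof that screened solutions exist, and of no analytic result on the size of the effect.

In this work we settle both questions. Let $s_0$ be the entropy density of the extremal AdS-RN brane with the same charge density. For $f=e^{\alpha|B|^2}$ we prove the following.

1. Vectorized black branes exist if and only if $\alpha>1/2$. For each such $\alpha$, every ratio $\bar s/s\in(0,1)$ occurs.
2. Every vectorized black brane has $s_0<\bar s<\sqrt{2m}\,s_0$, where $m=\alpha$ for $\alpha\le1$ and $m=e^{\alpha-1}$ for $\alpha\ge1$.
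3. Nodeless solutions exist down to zero temperature, and all of them obey
$$
\left(\frac{s}{s_0}\right)^2=\alpha e^{\alpha/2}\ln\frac{\mu}{T}+O\!\left(\ln\ln\frac{\mu}{T}\right)\qquad (T/\mu\to0).
$$
4. The volume law with coefficient $\bar s$ holds for regions of arbitrary shape.

The low-temperature trends seen in [1] therefore do not persist to $T=0$. The shadow grows into a long, nearly AdS$_2\times\mathbb R^2$ region whose transverse area increases slowly towards the horizon. Logarithmic deformations of AdS$_2$ occur in other models [11, 12], but there the entropy density tends to a finite value. Our existence proof uses topological shooting, in the tradition of [13]. No step relies on numerical data.

Section II sets up the radial equations. Section III bounds $\bar s$ and determines the critical coupling. Section IV derives the low-temperature geometry and entropy, and Section V applies them to the HEE. Section VI discusses the results. Technical details of the shooting method are in the Appendix.

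## II. Setup of the Model and the Radial Equations

We use the action of [1, 3], with Newton's constant and the AdS radius set to one,
$$
\mathcal S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\Big[R+6-f(|B|^2)F_{\mu\nu}F^{\mu\nu}-G_{\mu\nu}G^{\mu\nu}\Big],\tag{1}
$$
where $F=dA$, $G=dB$ and $B$ is real. The ansatz is
$$
ds^2=-h\,dt^2+\frac{d\lambda^2}{h}+r^2(dx^2+dy^2),\qquad A=a\,dt,\qquad B=b\,dt .\tag{2}
$$
All functions depend on $\lambda\ge0$, and a prime denotes $d/d\lambda$. This is the ansatz of [1] with $\lambda=1/z-1$.

Define
$$
X=-|B|^2=\frac{b^2}{h},\qquad W(X)=\frac1{f(-X)} .
$$
We assume only that $W$ is smooth, $W(0)=1$, and $W_X\equiv dW/dX>0$ on $[0,1]$. Three numbers will characterize the coupling:
$$
\alpha=W_X(0),\qquad m=\max_{0\le X\le1}(1-X)W_X(X),\qquad \gamma=W_X(1/2).\tag{3}
$$
For the coupling of [1], $W=e^{\alpha X}$, $\gamma=\alpha e^{\alpha/2}$, and $m$ takes the value given in Section I. Throughout, $C$ denotes positive constants that depend only on $W$. The same is true of the constants implied by $O(\cdot)$ and by $\asymp$, which means that a ratio is bounded above and below.

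Restoring a lapse through $g_{\lambda\lambda}=n^2/h$, the reduced Lagrangian is proportional to
$$
\frac1n\Big(rr'h'+hr'^2+r^2b'^2+\frac{r^2a'^2}{W}\Big)+3nr^2 .
$$
We vary it and then set $n=1$. The Maxwell equation gives $a'=QW/r^2$ with constant $Q$. In terms of $D=r^2h$ and $p=r^2b'$, the other equations are
$$
D''=12r^2,\qquad r''=\frac{Q^2XW_X}{rD},\qquad p'=-\frac{Q^2W_X\,b}{D},\tag{4}
$$
$$
rr'D'-Dr'^2+p^2+Q^2W=3r^4 .\tag{5}
$$
The constraint (5) comes from varying $n$, and the last two equations in (4) from varying $h$ and $b$. The first is the $r$ equation combined with (5). It contains no matter fields, like its asymptotically flat counterpart in [4]. The function $c=rb$ satisfies
$$
c''+Vc=0,\qquad V=\frac{Q^2(1-X)W_X}{r^2D}.\tag{6}
$$

A regular horizon at $\lambda=0$ means that the fields are smooth there, with
$$
h(0)=a(0)=b(0)=0,\qquad h'(0)=4\pi T>0,\qquad r(0)=r_h>0 .
$$
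A *vectorized black brane* is such a solution on $[0,\infty)$ with $b\not\equiv0$, with AdS asymptotics $r'(\infty)>0$, and with no source, $b(\infty)=0$. The last condition is equivalent to $c'(\infty)=0$. The solution is *nodeless* if $b>0$ for $\lambda>0$, up to an overall sign. If $Q=0$ then $p$ is constant and there is no such solution, so we take $Q>0$.

The equations have two scaling symmetries,
$$
(r,Q)\to(\sigma r,\sigma^2Q),\qquad(\lambda,h,a,b)\to(\sigma\lambda,\sigma^2h,\sigma a,\sigma b).\tag{7}
$$
Unless stated otherwise we fix $r'(\infty)=1$. Then $\mu=a(\infty)$ is the chemical potential, and $P=-p(\infty)$ is the vector charge. With $r_b=\min r$, we define
$$
s=\frac{r_h^2}{4},\qquad \bar s=\frac{r_b^2}{4},\qquad s_0=\frac{Q}{4\sqrt3}.\tag{8}
$$
Section V confirms that $\bar s$ is the entanglement entropy density. The ratios of these three quantities, and $T/\mu$, are invariant under (7).

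We also need the equations in terms of the proper distance $\rho$ from the horizon. Put $N=\sqrt h$ and $d\rho=d\lambda/N$, let a dot denote $d/d\rho$, and define
$$
H=\frac{\dot r}{r},\quad K=\frac{\dot N}{N},\quad \Theta=H+K,\quad \phi=\frac bN,\quad E=b',\quad u=\frac{Q^2}{r^4}.
$$
Then $X=\phi^2$, and (4) and (5) become the autonomous system
$$
\begin{aligned}
&\dot\Theta=6-\Theta^2-H\Theta,\qquad \dot H=(K-H)H+uW_X\phi^2,\qquad \dot u=-4Hu,\\
&\dot\phi=E-K\phi,\qquad \dot E=-2HE-uW_X\phi,
\end{aligned}\tag{9}
$$
$$
K^2=\Theta^2+E^2+uW-3 .\tag{10}
$$

## III. Nonlinear Analysis of Spontaneous Vectorization and the Critical Coupling

### A. Bounds valid outside any regular horizon

This subsection uses no condition at infinity. Consider
$$
I=\tfrac12D'-\frac{2Dr'}{r}-2bp .
$$
Up to the term $2Qa$, this is a scaling Noether charge of the kind used in [14]. Its derivative is
$$
I'=\frac{2}{r^2}\big(3r^4-rr'D'+Dr'^2-p^2\big)-2\Big(\frac{Dr''}{r}+bp'\Big)=\frac{2Q^2W}{r^2}.
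$$
Here the second bracket vanishes by (4), and the first is evaluated with (5). Since $I(0)=D'(0)/2>0$, both $I$ and $D'$ stay positive as long as $X\le1$. Therefore
$$
r^2(h-b^2)'=\tfrac12D'+I>0 .
$$
The function $h-b^2$ starts at zero and increases, so $X$ never reaches one:
$$
0\le X<1 .\tag{11}
$$
In particular $W\asymp1$, $W_X\asymp1$ and $V>0$.

Next, $\Theta$ and $K$ tend to $+\infty$ at the horizon. As long as $\Theta\ge2$, Eq. (10) gives $K>\sqrt{\Theta^2-3}\ge1$, and hence $H<\Theta-\sqrt{\Theta^2-3}\le1$. At a first point with $\Theta=2$ we would have $\dot\Theta=2-2H>0$, which is impossible. Thus
$$
\Theta>2,\qquad K>1,\qquad H<1 .\tag{12}
$$
Since $N'=K$, it follows that $h'>0$ and $N>\lambda$. Since $r'/r=H/N<1/\lambda$, the ratio $r/\lambda$ is decreasing.

### B. The effective boundary and the screened entropy density

In a vectorized black brane the zeros of $b$ are isolated, so (4) makes $r$ strictly convex. It has a unique minimum, at a point $\lambda_b\ge0$ with proper distance $\rho_b$. We call the solution *screened* if $\lambda_b>0$, which is equivalent to $\bar s<s$. Because $\Gamma^\lambda{}_{xx}=-hrr'$, the surface $\lambda=\lambda_b$ is then the effective boundary of [1]. We call $0\le\lambda<\lambda_b$ the *shadow*.

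A lower bound on $\bar s$ follows from the identity
$$
(p^2+Q^2W)'=-Q^2XW_X\,\frac{h'}{h}\le0,\tag{13}
$$
which uses only the last equation in (4). At infinity $p^2+Q^2W$ tends to $P^2+Q^2$, the square of the combined charge of [4]. At $\lambda_b$ we have either $r'=0$, or $D=0$ and $r'\ge0$. In both cases (5) gives
$$
3r_b^4\ge(p^2+Q^2W)\big|_{\lambda_b}>P^2+Q^2 .
$$

For an upper bound, note that $r\ge r_b$ and $D''=12r^2$ imply $D>6r_b^2\lambda^2$. Hence $V<mQ^2/(6r_b^4\lambda^2)$. Hardy's inequality states that
$$
\int_0^\ell \frac{c^2}{\lambda^2}\,d\lambda\le4\int_0^\ell c'^2d\lambda\qquad\text{if } c(0)=0,\quad 0<\ell\le\infty .
$$
We multiply (6) by $c$ and integrate. The boundary term $cc'$ vanishes at both ends (Appendix A.4), so
$$
\int_0^\infty c'^2d\lambda=\int_0^\infty Vc^2d\lambda<\frac{2mQ^2}{3r_b^4}\int_0^\infty c'^2d\lambda .\tag{14}
$$
Since $(\bar s/s_0)^2=3r_b^4/Q^2$, we have proved the following.

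**Theorem 1.** *Every vectorized black brane has at most one effective boundary and satisfies*
$$
1+\frac{P^2}{Q^2}<\left(\frac{\bar s}{s_0}\right)^2<2m .\tag{15}
$$
*In particular, there is no vectorized black brane when $m\le1/2$.*

We record one more estimate. It needs $r'(\lambda_b)=0$ but not the source-free condition. By (5), $u\le u(\lambda_b)\le3$. Since $D$ is increasing, in the shadow
$$
r'^2=2\int_\lambda^{\lambda_b}r''|r'|\,d\lambda\le\frac{CQ^2}{D}\ln\frac{r}{r_b}.
$$
Using $H^2=Dr'^2/r^4$, this becomes
$$
H^2\le C\,u\ln(3/u)\qquad(0\le\rho\le\rho_b).\tag{16}
$$
Outside the shadow $0\le H<1$, so $H$ is bounded everywhere. The inequality $\dot\Theta\le6+C\Theta-\Theta^2$ then bounds $\Theta$ after unit distance, whatever its initial value. Together with (10), this gives
$$
|H|\le C\ \text{ for }\rho\ge0,\qquad \Theta,\ K,\ |E|\le C\ \text{ for }\rho\ge1 .\tag{17}
$$

### C. The existence of screened solutions

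From now on we assume $\alpha>1/2$. The vector equation in proper distance reads
$$
\ddot\psi-(K-2H)\dot\psi+uW_X\psi=0,\tag{18}
$$
with $\psi=b$. In the AdS$_2$ region of extremal AdS-RN it reduces to $\ddot\psi-\sqrt6\,\dot\psi+3\alpha\psi=0$, which oscillates exactly when $\alpha>1/2$. The following nonlinear version of this fact is proved in Appendix A.1.

**Lemma.** *For each $M>1$ there is a length $L$, depending only on $M$ and $W$, with the following property. Suppose a solution with a regular horizon has $|H|\le M$ and $1/M\le u\le M$ on an interval of proper length $L$. Then every solution $\psi$ of (18) has a zero in that interval.*

In this subsection we use (7) to set $r_h=h'(0)=1$. The horizon data are then
$$
\beta=b'(0)\ge0,\qquad q=\frac{Q}{r_h^2}=\sqrt3\,\frac{s_0}{s}>0,
$$
and (5) gives $r'(0)=3-\beta^2-q^2$. Write $c=\beta\hat c$, where $\hat c$ solves (6) with $\hat c(0)=0$ and $\hat c'(0)=1$. At $\beta=0$, the function $\hat c$ is a linear perturbation of the hairless solution. We divide the quadrant of data into three sets:

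- $\mathcal S_-$: $\hat c'$ vanishes somewhere on the maximal interval of existence.
- $\mathcal S_+$: $\hat c'>0$ throughout, with a positive limit.
- $\mathcal S_0$: $\hat c'>0$ throughout, with limit zero.

Appendices A.2–A.5 establish three properties.

(a) Data in $\mathcal S_+\cup\mathcal S_0$ give global, asymptotically AdS solutions. On this set $T/\mu$ and $\bar s/s$ are continuous and positive.

(b) The sets $\mathcal S_-$ and $\mathcal S_+$ are open in the quadrant.

(c) The set $\mathcal S_+\cup\mathcal S_0$ lies in $\{\beta<\beta_1,\ q\le\sqrt3\}$ for some finite $\beta_1$.

By (6), $c$ is concave wherever it is positive. The points of $\mathcal S_0$ with $\beta>0$ are therefore exactly the nodeless vectorized black branes.

A point of $\mathcal S_0$ with $\beta=0$ is an AdS-RN brane with a nodeless static mode. With $z=r_h/r$, this mode satisfies
$$
\partial_z^2\psi+\frac{\alpha q^2z^2}{(1-z)(1+z+z^2-q^2z^3)}\,\psi=0,\qquad\psi(0)=\psi(1)=0 .
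$$
This is the eigenvalue problem of [1]. The coefficient increases strictly with $q$, so Sturm comparison allows at most one such value $q_c$. It defines the perturbative critical value of $T/\mu$, namely $\tilde T_c=(3-q_c^2)/(4\pi q_c)$.

Now fix any $q_0>0$ with $q_0^2\le3/(2m)$. Since $m\ge\alpha>1/2$, we have $q_0^2<3$. The data $(0,q_0)$ then give $r\ge1$ and $V<1/(4\lambda^2)$. The argument of (14) on $[0,\ell]$ excludes $\hat c'(\ell)=0$ for every $\ell\le\infty$, so $(0,q_0)\in\mathcal S_+$.

Consider the rectangle $[0,\beta_1]\times[q_0,2]$ and the continuous function
$$
\Phi=\operatorname{dist}(\,\cdot\,,\mathcal S_+\cup\mathcal S_0)-\operatorname{dist}(\,\cdot\,,\mathcal S_-\cup\mathcal S_0).
$$
By (b), $\Phi$ vanishes exactly on $\mathcal S_0$. It is negative at the corner $(0,q_0)$. By (c), it is positive on the top and right sides.

The one-dimensional Leray–Schauder continuation theorem [16] states the following. If $\Psi$ is continuous on $[0,1]^2$ and $\Psi(\tau,0)<0<\Psi(\tau,1)$ for all $\tau$, then the zero set of $\Psi$ contains a connected set meeting both $\tau=0$ and $\tau=1$. We apply it to $\Phi$, with $\tau$ labelling the straight segments from the corner to the top and right sides. The first and last segments are the left and bottom sides. Hence
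$$
\mathcal S_0\ \text{contains a connected set joining }(0,q_c)\text{ to the line }q=q_0 .\tag{19}
$$

At $(0,q_c)$ we have $\bar s/s=1$. On the line $q=q_0$ the point has $\beta>0$, and Theorem 1 gives $\bar s/s<q_0\sqrt{2m/3}$. Since $q_0$ can be arbitrarily small, continuity gives the next result.

**Theorem 2.** *If $\alpha>1/2$, every value $\bar s/s\in(0,1)$ is attained by a nodeless vectorized black brane. For $f=e^{\alpha|B|^2}$ with $\alpha>0$, vectorized black branes exist if and only if $\alpha>1/2$, and the same is true of screened ones.*

The "only if" part is Theorem 1, because $m=\alpha$ for $\alpha\le1$.

## IV. Thermodynamical and Geometrical Properties at Low Temperature

In this section we consider nodeless solutions and return to the normalization $r'(\infty)=1$.

### A. The charge and the chemical potential

Let $\lambda_2>\lambda_b$ be the point where $r=2r_b$, and let $\rho_2$ be its proper distance. Since $r/\lambda$ decreases to one, $r\ge\max(r_b,\lambda)$. Convexity gives $r'<1$, so $\lambda_2-\lambda_b\ge r_b$. Inserting these facts in $\mu=Q\int_0^\infty W r^{-2}d\lambda$, we find
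$$
r_b\le\lambda_2\le2r_b,\qquad \frac{Q}{4r_b}\le\mu\le\frac{2W(1)Q}{r_b}.\tag{20}
$$
By (15), $3/(2m)<u(\lambda_b)<3$. Thus $u\asymp1$ on $[\rho_b,\rho_2]$, and the Lemma bounds the length of this interval. We conclude that
$$
\mu\asymp\sqrt Q\asymp r_b\asymp\lambda_2,\qquad \rho_2-\rho_b\le C .\tag{21}
$$
In particular, $Q/\mu^2$ and $\bar s/\mu^2$ are bounded above and away from zero at all temperatures.

### B. The geometry of the shadow region

Suppose that $q$ is small, or equivalently that $s/s_0$ is large. The solution is then screened by Theorem 1. Put
$$
J=1+\int_0^{\rho_b}|H|\,d\rho=1+\ln\frac{r_h}{r_b}=\frac12\ln\frac{s}{s_0}+O(1).\tag{22}
$$
Since $|H|\le C$, we may assume $\rho_b\ge2$. We show that, in an integrated sense, the shadow is close to the AdS$_2\times\mathbb R^2$ solution supported by the flux of $B$ alone. That solution has $\Theta=\sqrt6$, $E=\sqrt3$, $\phi^2=1/2$ and $H=u=0$.

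Write $\|g\|=\int_1^{\rho_b}|g|\,d\rho$. If $\dot g=-\kappa g+j$ with $\kappa\ge1$, then $d|g|/d\rho\le-|g|+|j|$, and so
$$
\|g\|\le|g(1)|+\|j\| .\tag{23}
$$
The deviations $\theta=\Theta-\sqrt6$ and $\chi=\phi-1/\sqrt2$ obey
$$
\dot\theta=-(\Theta+\sqrt6)\,\theta-H\Theta,\qquad
\dot\chi=-K\chi+(E-\sqrt3)-\frac{\theta-H}{\sqrt2}.
$$
The first equation, with (17) and (23), gives $\|\theta\|\le CJ$.

In the shadow $c'>0$ and $r'\le0$, so $E=(c/r)'>0$. The constraint (10) reads $E^2-3=H^2-2\Theta H-uW$. It follows that $|E-\sqrt3|\le C(|H|+u)$ for $1\le\rho\le\rho_b$. The second equation now gives
$$
\|\chi\|\le C_1\big(J+\|u\|\big),\tag{24}
$$
where $C_1$ depends only on $W$.

It remains to bound $\|u\|$. Integrating $uW_X\phi^2=\dot H-(K-H)H$ gives $\|u\phi^2\|\le CJ$. Set $\delta=1/(8C_1)$. By the Lemma, the part of the shadow with $u\ge\delta$ has bounded length, and there $u\le3$. On the rest, the inequality $\frac12\le\phi^2+2|\chi|$ gives $u\le2u\phi^2+4\delta|\chi|$. Hence
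$$
\|u\|\le CJ+4\delta\|\chi\|\le CJ+\tfrac12\|u\| .
$$
Collecting the estimates,
$$
\|H\|+\|u\|+\|\theta\|+\|\chi\|\le CJ .\tag{25}
$$

### C. The thermal entropy density

The growth of the area towards the horizon is measured by $Y=-H/u$, which is nonnegative in the shadow. From (9),
$$
\frac{d}{d\rho}\frac3u=-12Y,\qquad \dot Y=(\Theta+2H)Y-XW_X .\tag{26}
$$

We first show that $Y\le C$ in the shadow. By (16), there is an $\varepsilon>0$ such that $|H|\le1/2$ wherever $u\le\varepsilon$. Where $u\ge\varepsilon$, the bound on $Y$ follows from (17). The set $u\le\varepsilon$ is an initial segment of the shadow, and on it $\dot Y\ge Y-\max W_X$ by (12). If $Y$ exceeds $\max W_X$ at some point of this segment, it keeps increasing up to the end of the segment, where it is already bounded. So $Y\le C$ throughout.

Now write the second equation in (26) as
$$
\dot Y=\sqrt6\,Y-\frac\gamma2+\mathcal E,\qquad|\mathcal E|\le C\big(|\theta|+|H|+|\chi|\big).
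$$
We integrate over $[1,\rho_b]$ and use (25) and the bound on $Y$. This gives $\sqrt6\int_0^{\rho_b}Yd\rho=\gamma\rho_b/2+O(J)$. The quantity $3/u$ equals $(s/s_0)^2$ at the horizon and is less than $2m$ at $\rho_b$. The first equation in (26) therefore yields
$$
\left(\frac s{s_0}\right)^2=\sqrt6\,\gamma\,\rho_b+O(J).\tag{27}
$$

Next we relate $\rho_b$ to the temperature. By (9), $Z=rN$ satisfies
$$
\ddot Z=6Z-H\dot Z,\qquad Z(0)=0,\qquad\dot Z(0)=2\pi Tr_h .
$$
Here $|H|\le C$, and $Z$ and $\dot Z$ are positive for $\rho>0$. Gronwall's inequality gives $Z\asymp Tr_h$ at $\rho=1$, and hence $N\asymp T$ there. At the other end, $\lambda_2=\int_0^{\rho_2}Nd\rho$. Since $K>1$ everywhere and $K\le C$ for $\rho\ge1$, we have $N(\rho_2)\asymp\lambda_2\asymp\mu$. By (21) and (25),
$$
\ln\frac\mu T=\int_1^{\rho_2}K\,d\rho+O(1)=\sqrt6\,\rho_b+O(J).\tag{28}
$$
Combining (22), (27) and (28), we obtain for small $q$
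$$
\left(\frac s{s_0}\right)^2=\gamma\ln\frac\mu T+O\!\left(\ln\frac s{s_0}\right).\tag{29}
$$

Equation (29) shows that $T/\mu\to0$ as $q\to0$ in $\mathcal S_0$. Conversely, $\mathcal S_0\cap\{q\ge q_0\}$ is compact by (b) and (c), so $T/\mu$ has a positive minimum on it. Thus $T/\mu\to0$ forces $q\to0$, and (29) applies to all sufficiently cold nodeless solutions. Finally, on the connected set (19), $T/\mu$ runs from $\tilde T_c$ to a value that tends to zero with $q_0$. This proves our main result.

**Theorem 3.** *Let $\alpha>1/2$. A nodeless vectorized black brane exists for every $0<T/\mu<\tilde T_c$. All nodeless vectorized black branes with sufficiently small $T/\mu$ are screened. Uniformly over these solutions,*
$$
\left(\frac s{s_0}\right)^2=\gamma\ln\frac\mu T+O\!\left(\ln\ln\frac\mu T\right),\qquad
\rho_b=\frac1{\sqrt6}\ln\frac\mu T+O\!\left(\ln\ln\frac\mu T\right).\tag{30}
$$

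The leading coefficient of the entropy depends on the coupling only through $W_X(1/2)$. The leading thickness of the shadow does not depend on the coupling at all. By (21), $s/\mu^2$ also diverges like $\sqrt{\ln(\mu/T)}$.

## V. Holographic Entanglement Entropy in the Vectorized Phase

### A. Setup for a general boundary region

As in [1], we apply the Ryu–Takayanagi prescription [6] on the static slice, whose metric is $d\rho^2+r^2(dx^2+dy^2)$. We place a cutoff at $\lambda_c\ge\lambda_2$, with proper distance $\rho_c$. Let $\mathcal R$ be a bounded region of the $(x,y)$ plane with piecewise smooth boundary, area $|\mathcal R|$ and perimeter $|\partial\mathcal R|$. Then
$$
S_{\mathcal R}=\frac14\inf_\Sigma\operatorname{Area}(\Sigma),
$$
where $\Sigma$ is anchored on $\partial\mathcal R$ at the cutoff and is homologous to $\mathcal R$. Any part of $\Sigma$ lying on the horizon counts towards its area.

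The map $\rho\mapsto\max(\rho,\rho_b)$ preserves these conditions. It strictly reduces the area of any part of $\Sigma$ in the shadow, because $r>r_b$ there. So no minimizing surface enters the shadow, whatever the shape of $\mathcal R$. This is a simple instance of the barriers of [9].

### B. The screened volume law and its low-temperature limit

By the homology condition, the radial projection of $\Sigma$ onto the plane covers $\mathcal R$. This projection multiplies areas by at most $r_b^{-2}$, so $\operatorname{Area}(\Sigma)\ge r_b^2|\mathcal R|$.

For an upper bound, take a copy of $\mathcal R$ at $\rho_b$ together with the radial wall over $\partial\mathcal R$. Its area is
$$
r_b^2|\mathcal R|+|\partial\mathcal R|\int_{\rho_b}^{\rho_c}r\,d\rho .
$$
For a nodeless solution, the range $[\rho_b,\rho_2]$ contributes at most $C\mu$ to the integral, by (21). Beyond $\lambda_2$ we have $r/N<r/\lambda\le2r_b/\lambda_2\le2$, so the rest contributes at most $2\lambda_c$. Combining these bounds with Theorems 1 and 3 gives the following.

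**Theorem 4.** *Let $\alpha>1/2$. For every nodeless vectorized black brane and every region $\mathcal R$,*
$$
0\le S_{\mathcal R}-\bar s\,|\mathcal R|\le\Big(\frac{\lambda_c}{2}+C\mu\Big)|\partial\mathcal R|,\tag{31}
$$
*with $C$ independent of the temperature and of the region. As $T/\mu\to0$,*
$$
\frac{1-o(1)}{\sqrt{\gamma\ln(\mu/T)}}\le\frac{\bar s}{s}\le\frac{\sqrt{2m}+o(1)}{\sqrt{\gamma\ln(\mu/T)}} .\tag{32}
$$

At fixed cutoff, $S_{\mathcal R}/|\mathcal R|$ thus tends to $\bar s$ whenever $|\partial\mathcal R|/|\mathcal R|\to0$. If instead we fix $\mathcal R$, $\mu$ and the cutoff and let $T\to0$, then $S_{\mathcal R}$ stays bounded while $s|\mathcal R|$ diverges. The ratio $S_{\mathcal R}/(s|\mathcal R|)$ vanishes in either order of limits.

## VI. Discussion

We have shown that the screened volume law of [1] occurs at every value of $\alpha$ for which that model has vectorized black branes, and that the screening becomes complete at zero temperature. Deep in the bulk, the flux of $B$ supports a nearly AdS$_2\times\mathbb R^2$ geometry with $|B|^2\simeq-1/2$. The non-minimal coupling makes $r^4$ grow linearly with proper distance towards the horizon. Cooling lengthens this region and enlarges the horizon, while the charge keeps the minimal cross section within the bounds (15).

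These results correct the zero-temperature extrapolations in [1], but they need not conflict with its data. Our constants depend on the coupling, and the asymptotic regime may begin far below the temperatures reached numerically. For example, (15) and (20) give $Q/\mu^2\ge e^{-2\alpha}/(4\sqrt3)$. The charge cannot vanish as $T\to0$, but at large $\alpha$ this bound allows values too small to distinguish from zero. We have not determined the temperature at which screening sets in, or whether the nodeless solution at a given temperature is unique.

Our theorems concern classical static solutions. We do not claim that these are stable or thermodynamically dominant. Since $s$ at fixed charge diverges on cooling, it cannot be an increasing function of temperature along the whole family. Moreover, $r''>0$ means that the null energy condition fails wherever $b\ne0$. Some violation is needed for any effective boundary, by the usual flare-out argument [15]: $r''\le0$ would force $r'\ge1$ everywhere. There are also general arguments that vectorization is accompanied by ghost or gradient instabilities [17, 18].

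It would be interesting to find the limit of $\bar s/s_0$ within the window (15), if the limit exists. Another open question is whether a stable theory can produce a similar separation between entanglement entropy and horizon entropy.

## Appendix A: The technical details of the shooting method

### 1. Proof of the Lemma

Suppose the Lemma fails. Then there are solutions with intervals of length $L_n\to\infty$ on which the hypotheses hold and some $\psi_n$ has no zero. Since $r$ is convex in $\lambda$, the total variation of $\ln u$ on each interval is at most $4\ln M$. Divide the interval into about $\sqrt{L_n}$ equal pieces. On some piece other than the first, the variation of $\ln u$ tends to zero as $n\to\infty$.

On these pieces $\Theta$ and $E$ are uniformly bounded, by the argument leading to (17), and $|\phi|<1$. We recentre the pieces and apply the Arzelà–Ascoli theorem. A subsequence converges locally uniformly to a bounded solution of (9) and (10) on the whole real line, with constant $u>0$ and $\Theta\ge2$.

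In this limit $H=0$. The equation for $\dot H$ then gives $\phi=0$, the equation for $\dot\phi$ gives $E=0$, and (10) gives $u=3$. The only bounded solution of $\dot\Theta=6-\Theta^2$ on $\mathbb R$ with $\Theta\ge2$ is $\Theta=\sqrt6$.

The function $w=\dot\psi_n/\psi_n$ satisfies $\dot w=-w^2+(K-2H)w-uW_X$. The coefficients converge locally uniformly to those of $-(w^2-\sqrt6\,w+3\alpha)$. Because $\alpha>1/2$, there is an $\eta>0$ such that $\dot w\le-\eta(1+w^2)$ on any fixed interval, once $n$ is large. Then $\arctan w$ decreases by more than $\pi$ on an interval longer than $\pi/\eta$, which is impossible. ∎

### 2. The local solution

Put $\xi=\hat c/D$, so that $X=\beta^2\xi\hat c$. The equations and initial data are
$$
D''=12r^2,\qquad r''=\frac{q^2\beta^2W_X\xi^2}{r},\qquad \hat c''=-\frac{q^2(1-X)W_X\xi}{r^2},
$$
$$
D(0)=\hat c(0)=0,\qquad D'(0)=\hat c'(0)=r(0)=1,\qquad r'(0)=3-\beta^2-q^2 .
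$$
The apparent singularity at $\lambda=0$ is removed by writing
$$
\xi(\lambda)=\frac{\int_0^1\hat c'(\tau\lambda)\,d\tau}{\int_0^1D'(\tau\lambda)\,d\tau}.
$$
This expression is Lipschitz in the $C^1$ norm near the initial data. Picard iteration gives a unique local solution, which depends continuously on $(\beta,q)$.

The constraint (5) holds at $\lambda=0$. The derivative of the difference of its two sides is $r^3h'r''+(p^2+Q^2W)'$, which vanishes by (4) and the identity in (13). So (5) holds everywhere and Section III.A applies. Since $D\ge\lambda$ and $X<1$, the solution can end at a finite $\lambda_+$ only if $r\to0$ there.

### 3. Global existence

Take data outside $\mathcal S_-$, so that $\hat c'>0$ throughout. We claim that $r'>0$ somewhere. Otherwise $r$ is nonincreasing, and there are three cases.

*(i) $r\to0$ at a finite $\lambda_+$.* Near $\lambda_+$, both $D$ and $\hat c$ are bounded above and away from zero, and $r\le1$. Hence $r''\ge\eta X/r$ and $-\hat c''\ge\eta(1-X)/r$ for some $\eta>0$, so $(r'-\hat c')'\ge\eta/r$. Convexity gives $r\le|r'(0)|(\lambda_+-\lambda)$, so the integral of $1/r$ diverges. This contradicts $r'-\hat c'<0$.

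*(ii) $r\to0$ as $\lambda\to\infty$.* Then $D=o(\lambda^2)$. Put $\hat b=\hat c/r$. The positive function $\omega=r^2\hat b'/\hat b$ obeys
$$
\omega'=-\frac{q^2W_X}{D}-\frac{\omega^2}{r^2}.
$$
The second term gives $(1/\omega)'\ge1$, so $\lambda\omega\le1$. The first gives $\omega\ge\int_\lambda^\infty q^2W_XD^{-1}d\lambda$, so $\lambda\omega\to\infty$. These are incompatible.

*(iii) $r\to r_\infty>0$ as $\lambda\to\infty$.* Then $D\sim6r_\infty^2\lambda^2$, so $\rho\to\infty$. Convexity gives $\lambda r'\to0$, so $H\to0$, while $u$ has a positive limit. The Lemma forces a zero of $\hat b$, a contradiction.

Thus $r'>0$ somewhere. By convexity $r$ is bounded away from zero, and the solution is global.

### 4. Asymptotics and continuity

Once $r'(\lambda_1)>0$, the function $r$ grows at least linearly and $D$ at least like $\lambda^4$. Therefore $r''=O(\lambda^{-5})$ and $V=O(\lambda^{-6})$. Here the implied constants depend on the data, but they are uniform for nearby data.

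It follows that $r'$ has a finite positive limit and that $h\sim\lambda^2$, so the solution is asymptotically AdS. Integrating (6) gives $\hat c'=\hat c'(\infty)+O(\lambda^{-4})$. If $\hat c'(\infty)=0$, then $\hat c$ is bounded and $\hat c\hat c'\to0$, as used in (14).

These uniform tail bounds make $\hat c'(\infty)$, $\mu$ and $\min r$ continuous in the data. This proves (a), and it shows that $\mathcal S_+$ is open. For data in $\mathcal S_-$, we have $\hat c''=-V\hat c<0$ at the first zero of $\hat c'$. That zero persists under small changes of the data, which completes the proof of (b).

### 5. Boundedness of the horizon data

Take data outside $\mathcal S_-$. If $r'(0)\ge0$, then $\beta^2+q^2\le3$.

Otherwise $r'$ vanishes at some $\lambda_b>0$, so (17) applies and $q^2\le u(\lambda_b)\le3$. In the shadow $E\ge0$ and $H\le0$, so (9) gives $\dot E\ge-C$. With $\rho_1=\min(1,\rho_b)$, we obtain $\beta=E(0)\le E(\rho_1)+C$. If $\rho_1=1$, then $E(\rho_1)\le C$ by (17). If $\rho_1=\rho_b$, then $E(\rho_1)\le\sqrt3$ by (5). This proves (c).
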